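\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Kb}{\mathsf{K}^{\rm b}}
\newcommand{\type}[1]{\mathbb{#1}}
\newcommand{\tilt}{\operatorname{tilt}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bmu}{{\boldsymbol \mu}}

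\begin{document}
\title[Tilting complexes over preprojective algebras]
{An elementary classification of tilting complexes over preprojective algebras of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Aihara and Mizuno that the basic tilting
complexes over a Dynkin preprojective algebra are parametrized by the braid group of the
folded graph, and that their endomorphism algebras are all isomorphic to the given algebra.
We compute a single mutation by generators and relations, and deduce the rest from the
degree zero terms of minimal complexes. The proof needs no $\tau$-tilting theory, no algebra
of extended Dynkin type and no criterion for discreteness.
\end{abstract}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{Background and motivation}

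By Rickard's theorem \cite{Ric}, the algebras derived equivalent to a given one are the
endomorphism algebras of its tilting complexes. A complete list of these complexes is rarely
available. Aihara and Mizuno \cite{AM} obtained one for the preprojective algebra $\La$ of a
Dynkin graph $\Delta$: iterated mutation identifies the basic tilting complexes with the
elements of a braid group.

Their proof combines three theories. The two-term tilting complexes, the braid relations and
certain meets are taken from the classification of support $\tau$-tilting $\La$-modules
\cite{M1,AIR}. The endomorphism algebra of a mutation is computed by lifting it to a tilting
ideal of the completed preprojective algebra of extended Dynkin type \cite{IR,BIRS}. Finally,
every tilting complex is reached by mutation because of a general criterion for
tilting-discreteness \cite[Corollary 2.11]{AM}, which rests on \cite{A,CKL}.

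Later work extends the theorem or proves analogues of it. Mizuno \cite{M2} builds on it to
construct two-sided tilting complexes, again through the extended Dynkin algebra. Analogues
are due to August \cite{Au} for contraction algebras and to Mizuno--Yang \cite{MY} for derived
preprojective algebras. Kase \cite{Ka} has recently shown that $\La$ is not silting-discrete in
types $\type{A}_n$ $(n\geq4)$, $\type{D}_{2n+1}$ and $\type{E}_6$, so the theorem cannot be
deduced from silting-discreteness in general. We know of no proof other than the original one.

The purpose of this paper is to prove the theorem without any of the three theories above.

\subsection{Our results}

The Nakayama permutation of $\La$ is an automorphism of $\Delta$, and its orbits are the
vertices of the \emph{folded graph} $\Delta^{\rm f}$ (subsection \ref{folded}). Let $W$ and $B$
be the Weyl group and the braid group of $\Delta^{\rm f}$, and $B^+$ the submonoid of $B$
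generated by the standard generators $a_i$. We write $\bmu_i^+$ and $\bmu_i^-$ for the
irreducible left and right tilting mutations at an orbit $i$, and $\tilt\La$ for the set of
basic tilting complexes up to isomorphism. We prove the following statement, which contains
\cite[Theorems 1.1, 1.3, 1.5 and Corollary 1.4]{AM}.

\begin{theorem}[Theorem \ref{classification}, Corollary \ref{consequences}]\label{main}
Let $\La$ be a preprojective algebra of Dynkin type.
\begin{itemize}
\item[(a)] The map
\[B\longrightarrow\tilt\La,\qquad a=a_{i_1}^{\epsilon_1}\cdots a_{i_k}^{\epsilon_k}\longmapsto
\bmu_a(\La):=\bmu_{i_1}^{\epsilon_1}\circ\cdots\circ\bmu_{i_k}^{\epsilon_k}(\La)\]
is well defined and bijective. Moreover, $\bmu_b(\La)\geq\bmu_a(\La)$ if and only if $a\in B^+b$.
\item[(b)] We have $\End(T)\cong\La$ for all $T\in\tilt\La$. Hence an algebra derived
equivalent to $\La$ is Morita equivalent to $\La$.
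\item[(c)] $\Kb(\proj\La)$ is tilting-discrete, and the basic two-term tilting complexes are
in bijection with $W$.
\end{itemize}
\end{theorem}

The proof has three steps, which occupy sections \ref{sec local}, \ref{sec weyl} and
\ref{sec braid}, after the preliminaries of section \ref{sec prelim}.

In section \ref{sec local}, we write down endomorphisms of $\bmu_i^+(\La)$ which satisfy the
preprojective relations. The resulting map $\La\to\End(\bmu_i^+(\La))$ is bijective by the
symmetry of the Euler form.

In section \ref{sec weyl}, we observe that a mutation of $\La$ lies above a tilting complex
$U\leq\La$ exactly when the mutated projectives are missing from the degree zero term of $U$.
For a two-term complex this is a sign in the Grothendieck group. It follows that the longest
element of each standard parabolic subgroup of $W$ acts as one simultaneous mutation. Rank two
gives the braid relations and the required meets, and $W$ itself gives the shift functor.

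In section \ref{sec braid}, one induction shows that the partial order detects divisibility in
$B^+$. This gives injectivity. Since the shift is a positive braid, it also bounds the length of
every chain of left mutations above a given complex, and so gives surjectivity.

From outside we use only Rickard's theorem, the basic properties of silting mutation
\cite{AI}, the selfinjectivity of $\La$ with its Nakayama permutation, and textbook facts on
Coxeter groups. All of them are stated in section \ref{sec prelim}. The general results on
silting-discrete categories in \cite[section 2]{AM} are neither used nor reproved.

Several ideas are borrowed. The plan of transporting statements along mutations by Rickard's
theorem is that of \cite{AM}. The formulas in Case 1 of Lemma \ref{relations} imitate the
reflection functors for preprojective algebras \cite{CH,BK}, and the map $\pi$ used there has a
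dg counterpart in \cite{MY}. Lemma \ref{descent} is a concrete form of arguments in
\cite[section 2]{AI} and \cite[Appendix]{A}. The action of the Weyl group on the classes of
two-term complexes appears in \cite{M1}, and our sign rule is Mozes' numbers game
\cite[section 4.3]{BB}. The induction in Proposition \ref{divisibility} is of the kind
introduced by Garside, Brieskorn--Saito and Deligne \cite{G,BS,D}. Its closest precedent is
\cite[Lemma 6.4]{AM}, which uses the same rank two meets but needs tilting-discreteness as an
input. Divisors of a braid are also read off from a complex in \cite{BT,NV}. What we add is the
direct computation of section \ref{sec local}, and an arrangement of the remaining steps in
which discreteness and the two-term classification are consequences.

\begin{notation}
We work over an algebraically closed field $K$ of any characteristic, and $D$ is the $K$-dual.
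Modules are finitely generated right modules. Morphisms between complexes are taken in the
homotopy category $\Kb(\proj\La)$, and $fg$ means first $g$, then $f$. We write $U^n$ for the
degree $n$ term of a complex $U$, and $[U]$ for its class in the Grothendieck group $K_0$ of
$\Kb(\proj\La)$. References to \cite{AM} follow the numbering of the arXiv version.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic facts on mutation, preprojective algebras and braid groups}\label{sec prelim}

This section fixes our conventions and lists the known results on which the proof depends.

\subsection{Silting mutation}

Let $\La$ be a basic finite dimensional algebra. For $T,U\in\Kb(\proj\La)$, the notation
$T\geq U$ means that $\Hom(T,U[n])=0$ for all $n>0$. A complex $T$ which generates
$\Kb(\proj\La)$ as a thick subcategory is \emph{silting} if $T\geq T$, and \emph{tilting} if
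$\Hom(T,T[n])=0$ for all $n\neq0$. Let $\silt\La$ be the set of basic silting complexes up to
isomorphism.

Every complex is isomorphic to a \emph{minimal} one, whose differentials lie in the radical.
For minimal $U$, the condition $\La[m]\geq U\geq\La[n]$ says that $U$ is concentrated in degrees
$-n,\dots,-m$. We call $U$ \emph{two-term} if $\La\geq U\geq\La[1]$, and we call
$\Kb(\proj\La)$ \emph{tilting-discrete} if, for each $n>0$, only finitely many $U\in\tilt\La$
satisfy $\La\geq U\geq\La[n]$.

For $T=X\oplus M\in\silt\La$, let $X'$ be the cone of a minimal left $(\add M)$-approximation of
$X$. The \emph{left mutation} of $T$ at $X$ is $\mu_X^+(T):=X'\oplus M$, and the \emph{right
mutation} $\mu_X^-(T)$ is the dual notion. A non-minimal approximation changes $X'$ only by a
summand in $\add M$.

\begin{theorem}[{\cite[Theorems 2.11, 2.31, Proposition 2.33]{AI}}]\label{AI}
The relation $\geq$ is a partial order on $\silt\La$. In the above situation,
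$\mu_X^+(T)\in\silt\La$ and $\mu_{X'}^-(\mu_X^+(T))\cong T$. If $X\neq0$, then $T>\mu_X^+(T)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.4 and its proof]{Ric}}]\label{Rickard}
An algebra $A$ is derived equivalent to $\La$ if and only if there is an isomorphism
$\phi:A\to\End(T)$ for some tilting complex $T$ over $\La$. Given $\phi$, there is a triangle
equivalence $\Kb(\proj A)\to\Kb(\proj\La)$ which sends $fA$ to the summand of $T$ defined by
$\phi(f)$, for each idempotent $f$ of $A$.
\end{theorem}

\subsection{Preprojective algebras}

From now on, $\Delta$ is a Dynkin graph of type ADE with vertex set $\Delta_0$. We write
$u\sim v$ for adjacent vertices, and choose signs $\varepsilon_{uv}=-\varepsilon_{vu}=\pm1$ for
$u\sim v$. The double quiver $\overline{Q}$ has an arrow $x_{vu}=e_vx_{vu}e_u$ for each ordered
pair $u\sim v$. The \emph{preprojective algebra} $\La$ is the quotient of $K\overline{Q}$ by the
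relations
\begin{equation}\label{preproj}
\sum_{v\sim u}\varepsilon_{uv}\,x_{uv}x_{vu}=0\qquad(u\in\Delta_0).
\end{equation}
Up to isomorphism it is independent of the signs. We put $P_u:=e_u\La$ and identify
$\Hom(P_u,P_v)$ with $e_v\La e_u$, so that $x_{vu}:P_u\to P_v$.

The algebra $\La$ is finite dimensional and selfinjective \cite[Theorem 4.8]{BBK}. Its Nakayama
permutation $\iota$ is the identity in types $\type{A}_1,\type{D}_{2n},\type{E}_7,\type{E}_8$,
and the non-trivial automorphism of $\Delta$ in the other types. Thus the Nakayama functor $\nu$
is an autoequivalence with $\nu P_u\cong P_{\iota(u)}$, and we have
$\Hom(X,\nu Y)\cong D\Hom(Y,X)$ for $X,Y\in\Kb(\proj\La)$.

Let $e$ be the sum of the $e_v$ over an $\iota$-stable set of vertices. Then $e$ annihilates no
simple submodule of the left module $\La e$ or of the right module $e\La$. Therefore
\begin{equation}\label{socle}
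0\neq\lambda\in\La e\ \Longrightarrow\ e\La\lambda\neq0,\qquad\qquad
0\neq\lambda\in e\La\ \Longrightarrow\ \lambda\La e\neq0.
\end{equation}
Exchanging $x_{uv}$ and $x_{vu}$ defines an anti-automorphism of $\La$ which fixes each $e_u$.
Hence $\dim e_u\La e_v=\dim e_v\La e_u$, that is, the Euler form
$\chi(X,Y):=\sum_n(-1)^n\dim\Hom(X,Y[n])$ on $K_0$ is symmetric.

\subsection{Folded graphs and braid groups}\label{folded}

Let $I$ be the set of $\iota$-orbits in $\Delta_0$, and put $\La_i:=\bigoplus_{u\in i}P_u$ for
$i\in I$. An orbit consists of two adjacent vertices only when it is the middle orbit in type
$\type{A}_{2n}$. For $i\neq j$ in $I$, let $c_{ij}$ be the number of vertices of $i$ adjacent
to a fixed vertex of $j$, doubled if $i$ is this middle orbit. Put $m(i,j):=2,3,4$ according as
$c_{ij}c_{ji}=0,1,2$. The \emph{folded graph} $\Delta^{\rm f}$ is the Coxeter graph on $I$
defined by these numbers. By inspection, its type is as follows, in agreement with \cite{AM}.
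\[\begin{array}{|c||c|c|c|c|c|c|}
\hline
\Delta&\type{A}_{2n-1},\ \type{A}_{2n}&\type{D}_{2n}&\type{D}_{2n+1}&\type{E}_6&\type{E}_7&\type{E}_8\\ \hline
\Delta^{\rm f}&\type{B}_n&\type{D}_{2n}&\type{B}_{2n}&\type{F}_4&\type{E}_7&\type{E}_8\\ \hline
\end{array}\]
Its Coxeter group $W=\langle s_i\mid i\in I\rangle$ is therefore finite. Its \emph{braid group}
$B$ has generators $a_i$ $(i\in I)$ and relations $a_ia_ja_i\cdots=a_ja_ia_j\cdots$, with
$m(i,j)$ factors on each side.\footnote{These are the relations established and used in
\cite[section 6]{AM}, although Definition 6.2 there prints them as $(a_ia_j)^{m(i,j)}=1$.}
We write $\ell$ both for the length function of $W$ and for the homomorphism $B\to\mathbb{Z}$
with $a_i\mapsto1$. We need three standard facts \cite[Proposition 4.2.5, section 2.3,
Theorem 3.3.1]{BB}.

\begin{itemize}
\item[(W1)] $W$ acts on $\bigoplus_{i\in I}\mathbb{Z}\alpha_i$ by $s_i\alpha_i=-\alpha_i$ and
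$s_i\alpha_j=\alpha_j+c_{ij}\alpha_i$ $(j\neq i)$. All coefficients of $w\alpha_j$ are $\geq0$
if $\ell(ws_j)>\ell(w)$, and all are $\leq0$ otherwise.
\item[(W2)] For $J\subseteq I$, the longest element $w_J$ of $W_J:=\langle s_j\mid j\in J\rangle$
is an involution, and $\ell(w_Jw)=\ell(ww_J)=\ell(w_J)-\ell(w)$ for $w\in W_J$.
\item[(W3)] For $w\in W$, the element $\underline{w}:=a_{i_1}\cdots a_{i_r}$ of $B^+$ does not
depend on the reduced expression $w=s_{i_1}\cdots s_{i_r}$.
\end{itemize}

We put $\delta_J:=\underline{w_J}$ and $\delta:=\delta_I$. By (W2), $\delta_J\in B^+a_j$ for all
$j\in J$. Also, $w_Is_i=s_{i^*}w_I$ for a permutation $i\mapsto i^*$ of $I$, so
$\delta=ba_i=a_{i^*}b$ with $b=\underline{w_Is_i}$. Hence $a_{i^*}\delta=\delta a_i$ and
$a_{i^*}^{-1}=b\delta^{-1}$. Moving the factors $\delta^{-1}$ to the right, we recover the
well-known fact that
\begin{equation}\label{denominator}
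\mbox{for each $a\in B$, we have $a\delta^n\in B^+$ for all large $n$.}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Endomorphism algebras of tilting mutations}\label{sec local}

For $J\subseteq I$, let $\bmu_J^+(\La)$ be the left mutation of $\La$ at
$\bigoplus_{j\in J}\La_j$. We write $\bmu_i^+$ when $J=\{i\}$. Our goal in this section is the
following result.

\begin{theorem}\label{local}
Let $i\in I$ and write $\bmu_i^+(\La)=\bigoplus_{j\in I}T_j$, where $T_j=\La_j$ for $j\neq i$.
Then there is a triangle autoequivalence $F_i$ of $\Kb(\proj\La)$ with $F_i(\La_j)\cong T_j$
for all $j\in I$, and
\begin{equation}\label{class}
[T_i]=-[\La_i]+\sum_{j\neq i}c_{ij}[\La_j].
\end{equation}
\end{theorem}

We first check that these mutations are tilting.

\begin{lemma}\label{is tilting}
For any $J\subseteq I$, the complex $T=\bmu_J^+(\La)$ is tilting.
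\end{lemma}

\begin{proof}
Let $e\La=\bigoplus_{j\notin J}\La_j$. The differential $d:T^{-1}\to T^0$ is a left
$(\add e\La)$-approximation of $(1-e)\La$. As $T$ is two-term and silting, only
$\Hom(T,T[-1])$ has to be considered. An element of it is a map $g:T^0\to T^{-1}$ with $dg=0$.
Then $hg=0$ for all $h:T^{-1}\to e\La$. Since $T^0\in\add e\La$, the entries $\lambda$ of $g$
lie in $(1-e)\La e$, and they satisfy $e\La\lambda=0$. Thus $g=0$ by \eqref{socle}.
\end{proof}

In the rest of this section, we fix $i\in I$ and put $e:=\sum_{v\notin i}e_v$. We write a chain
map of two-term complexes as a pair $(p,q)$, with $p$ in degree $-1$ and $q$ in degree $0$. The
null-homotopic ones are the pairs $(hd,dh)$.

\begin{lemma}\label{relations}
There are two-term complexes $X_u$ $(u\in\Delta_0)$ with $X_v=P_v$ for $v\notin i$, a morphism
$\pi:T:=\bigoplus_uX_u\to\La$ which is the identity on $e\La$, and an algebra homomorphism
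$\phi:\La\to\End(T)$ sending $e_u$ to the projection onto $X_u$, with the following properties.
\begin{itemize}
\item[(a)] $\bigoplus_{u\in i}X_u$ is the cone of a left $(\add e\La)$-approximation
$\La_i\to\bigoplus_{j\neq i}\La_j^{\oplus c_{ij}}$.
\item[(b)] $\pi\phi(\lambda)=\lambda\pi$ for all $\lambda\in\La$.
\item[(c)] Each $X_u^0$ is a direct sum of modules $P_v$ $(v\notin i)$ whose inclusions
$\kappa_v:P_v\to X_u$ belong to $\Image\phi$.
\item[(d)] Modulo $\La e\La$, every element of $\End(T^{-1})=(1-e)\La(1-e)$ is the degree $-1$
component of a chain map whose homotopy class belongs to $\Image\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
For $u\in i$ we give $X_u$ and the component $\pi_u:X_u\to P_u$ of $\pi$ below. We define $\phi$
first on $K\overline{Q}$. It fixes the arrows between vertices outside $i$, and we set
\[\phi(x_{uv}):=\kappa_v,\qquad\phi(x_{vu}):=x_{vu}\pi_u\qquad(u\in i,\ v\notin i,\ u\sim v).\]
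In both cases below $\pi_u\kappa_v=x_{uv}$, so (b) holds for these arrows. Once (b) holds for all
arrows, it holds on $K\overline{Q}$. Then $\phi(\lambda)=\lambda$ in $\End(e\La)$ for
$\lambda\in eK\overline{Q}e$, so $\phi$ respects the relations \eqref{preproj} at the vertices
outside $i$. Only the relations at the vertices of $i$ need a calculation.

\emph{Case 1: there is no edge inside $i$.} For $u\in i$, put
\[X_u:=\Big(P_u\xrightarrow{\ d=(\varepsilon_{uv}x_{vu})_v\ }\bigoplus_{v\sim u}P_v\Big),
\qquad\pi_u:=(x_{uv})_v.\]
The relation at $u$ says $\pi_ud=0$, so $\pi_u$ is a chain map. Every non-trivial path from $u$
begins with one of the arrows $x_{vu}$, which gives (a) and (d), and (c) holds by definition.
The image under $\phi$ of the relation at $u$ is
\[\sum_{v\sim u}\varepsilon_{uv}\,\kappa_v\,x_{vu}\,\pi_u=(0,d\pi_u)=(\pi_ud,d\pi_u),\]
which is null-homotopic.

\emph{Case 2: $i$ is the middle orbit in type $\type{A}_{2n}$.} Number the vertices by
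consecutive integers so that $i=\{1,2\}$, and read $P_0=P_3=0$ if $n=1$. Let $x$ be the sum of
the arrows $P_v\to P_{v+1}$ and $y$ the sum of the arrows $P_v\to P_{v-1}$. We choose the signs
so that the relations become $xy=yx$. Put
\begin{align*}
X_1&:=\Big(P_2\xrightarrow{\left(\begin{smallmatrix}y^2\\-x\end{smallmatrix}\right)}P_0\oplus P_3\Big),
&\pi_1&:=(x\ \ y^2),\\
X_2&:=\Big(P_1\xrightarrow{\left(\begin{smallmatrix}y\\-x^2\end{smallmatrix}\right)}P_0\oplus P_3\Big),
&\pi_2&:=(x^2\ \ y).
\end{align*}
A monomial in $x,y$ leading from the vertex $2$ to a vertex outside $i$ is divisible by $y^2$ or
by $x$, and one leading from $1$ is divisible by $y$ or by $x^2$. This gives (a). We send the two
arrows inside $i$ to the chain maps
\[\xi:=\big(y,\diag(1,xy)\big):X_1\to X_2,\qquad\eta:=\big(x,\diag(xy,1)\big):X_2\to X_1.\]
They satisfy $\pi_2\xi=x\pi_1$ and $\pi_1\eta=y\pi_2$, as required for (b). Property (c) follows
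from $\xi\kappa_0=\kappa_0$ and $\eta\kappa_3=\kappa_3$. Property (d) holds because
$(1-e)\La(1-e)$ is spanned modulo $\La e\La$ by $e_1$, $e_2$ and the two arrows inside $i$. Up to
sign, the images of the relations at $1$ and $2$ are
\[\eta\xi-\kappa_0\,y\,\pi_1=\Big(xy,\begin{pmatrix}0&-y^3\\0&xy\end{pmatrix}\Big),\qquad
\xi\eta-\kappa_3\,x\,\pi_2=\Big(xy,\begin{pmatrix}xy&0\\-x^3&0\end{pmatrix}\Big).\]
They equal $(hd,dh)$ for $h=(0\ \ {-y})$ and $h=(x\ \ 0)$ respectively.
\end{proof}

It remains to see that $\phi$ is an isomorphism, and this needs no distinction of cases.

\begin{proof}[Proof of Theorem \ref{local}]
We use the notation of Lemma \ref{relations}. By (a) and Lemma \ref{is tilting}, $T$ is tilting.
Put $\Ga:=\End(T)$ and write $e$ also for $\phi(e)$, so that $\Ga e=\Hom(e\La,T)$ and
$e\Ga=\Hom(T,e\La)$.

(i) \emph{$\phi$ induces bijections $\La e\to\Ga e$ and $e\La\to e\Ga$.}
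By (b), $\pi\phi(\lambda)=\lambda$ for $\lambda\in\La e$. So $\phi$ is injective on $\La e$ and is
the identity on $e\La e$. Every morphism $e\La\to T$ comes from a map $e\La\to T^0$, and hence
lies in $\Image\phi$ by (c). This proves the first claim. If $\lambda\in e\La$ and
$\phi(\lambda)=0$, then $\lambda\La e=0$ by the first claim, and $\lambda=0$ by \eqref{socle}.
The second claim follows, since $e\La$ is a summand of the tilting complex $T$ and therefore
\[\dim e\Ga=\chi(T,e\La)=\chi(e\La,T)=\dim\Ga e=\dim\La e=\dim e\La.\]

(ii) \emph{$\phi$ is surjective.}
Let $(p,q)$ be an endomorphism of $T$. By (d), after subtracting an element of $\Image\phi$ we
may assume that $p$ factors through $\add e\La$. Then $p=hd$ for some $h$ by (a), and after
subtracting $(hd,dh)$ we may assume that $p=0$. Now $qd=0$, so the endomorphism factors as
$T\xrightarrow{q}T^0\to T$. Thus it lies in $\Ga e\Ga$, which is contained in $\Image\phi$ by (i).

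(iii) \emph{$\dim\Ga=\dim\La$.}
By (i), we have $\chi(P_v,T)=\chi(P_v,\La)$ for $v\notin i$. The class
$[T]+[\La]=[T^0]+[e\La]$ is a sum of such classes $[P_v]$. As $\chi$ is symmetric,
\[\dim\Ga-\dim\La=\chi(T,T)-\chi(\La,\La)=\chi\big([T]+[\La],\,[T]-[\La]\big)=0.\]

Thus $\phi$ is an isomorphism. In particular $T$ is basic, so the approximation in (a) is minimal
and $T_i\cong\bigoplus_{u\in i}X_u$. This gives \eqref{class}, and Theorem \ref{Rickard} gives
$F_i$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Simultaneous mutations and Weyl groups}\label{sec weyl}

In this section, we let $B$ act by mutation and determine the action of the elements $\delta_J$.
To iterate mutations, we have to keep track of the labels of the summands.

\begin{definition}
A \emph{marked tilting complex} is a complex $T=\bigoplus_{j\in I}T_j$ together with its
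decomposition, such that some triangle autoequivalence $F$ of $\Kb(\proj\La)$ satisfies
$F(\La_j)\cong T_j$ for all $j$. We then write $T=F(\La)$. Two marked complexes are
\emph{equal} if their $j$-th summands are isomorphic for each $j$, while $\cong$ and $\geq$
refer to the underlying complexes. We denote by $\bmu_i^\pm(T)$ the mutation at $T_i$, in which
the new summand receives the label $i$, and by $\bmu_J^+(T)$ the left mutation at
$\bigoplus_{j\in J}T_j$.
\end{definition}

Mutation commutes with autoequivalences, so Theorems \ref{local} and \ref{AI} give
\[\bmu_i^+(F(\La))=FF_i(\La),\qquad\bmu_i^-(F(\La))=FF_i^{-1}(\La).\]
Hence $\bmu_i^+$ and $\bmu_i^-$ are mutually inverse permutations of the set of marked tilting
complexes. For the same reason, \eqref{class} holds with any marked $T$ in place of $\La$, and in
the proofs of this section we may assume that $T=\La$.

\begin{theorem}\label{longest}
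\begin{itemize}
\item[(a)] The permutations $\bmu_i^+$ satisfy the braid relations. Thus $a_i\mapsto\bmu_i^+$
defines a left action $a\mapsto\bmu_a$ of $B$ on the set of marked tilting complexes.
\item[(b)] For any marked $T$ and any $J\subseteq I$, we have
$\bmu_{\delta_J}(T)\cong\bmu_J^+(T)$. In particular, $\bmu_{\delta^n}(T)\cong T[n]$ for all
$n\in\mathbb{Z}$.
\end{itemize}
\end{theorem}

The proof depends on deciding which mutations of $T$ stay above a given complex.

\begin{lemma}\label{descent}
Let $T$ be a marked tilting complex, and let $U\in\tilt\La$ satisfy $T\geq U$. Call $j\in I$ a
\emph{descent} of $(T,U)$ if $\bmu_j^+(T)\geq U$.
\begin{itemize}
\item[(a)] $\bmu_J^+(T)\geq U$ if and only if every $j\in J$ is a descent.
\item[(b)] If there is no descent, then $U\cong T$.
\item[(c)] If $T_j$ is a direct summand of $U$, then $j$ is not a descent.
\item[(d)] Assume that $U\geq T[1]$ and $[U]=\sum_jn_j[T_j]$. Then $j$ is a descent if $n_j<0$,
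and is not a descent if $n_j>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $T=\La$ and take $U$ minimal, so that it is concentrated in degrees $\leq0$. Put
\[Z(U):=\{u\in\Delta_0\mid P_u\mbox{ is not a direct summand of }U^0\}.\]
For any $Y\subseteq\Delta_0$ and $P_Y:=\bigoplus_{u\in Y}P_u$, we claim that
\begin{equation}\label{test}
\mu_{P_Y}^+(\La)\geq U\iff Y\subseteq Z(U).
\end{equation}
Put $e:=\sum_{v\notin Y}e_v$ and $M:=H^0(U)$, and let $C$ be the cone of the minimal left
$(\add e\La)$-approximation $P_Y\to E$. Then $\Hom(C,U[n])=0$ for $n\geq2$, and $\Hom(C,U[1])$
is the cokernel of $\Hom(E,M)\to\Hom(P_Y,M)$, namely $M(1-e)/Me\La(1-e)$. It vanishes if and
only if $M=Me\La$, that is, if and only if the projective cover $U^0$ of $M$ lies in $\add e\La$.
This proves \eqref{test}, and (a) and (c) follow.

For (b) and (d) we make two observations.

First, $Z(U)$ is $\iota$-stable. Indeed, $\Hom(U,\nu U[n])\cong D\Hom(U[n],U)=0$ for $n>0$, so
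$U\geq\nu U$. For $u\in Z(U)$ we get $\mu_{P_u}^+(\La)\geq U\geq\nu U$, and so
$u\in Z(\nu U)=\iota(Z(U))$ by \eqref{test}. Thus $Z(U)\subseteq\iota(Z(U))$, and the two sets
have the same size.

Second, let $U^{-m}$ be the leftmost non-zero term of $U$. If $m>0$, then $U^{-m}$ and $U^0$ have
no common indecomposable summand. Otherwise there would be a map $U^{-m}\to U^0$ outside the
radical. It would define a chain map $U\to U[m]$, which is not null-homotopic as $U$ is minimal.

If there is no descent, then $Z(U)=\emptyset$ by the first observation and $m=0$ by the second.
So $U$ is a basic projective module containing every $P_u$, which proves (b). In the situation
of (d), we have $[U]=[U^0]-[U^{-1}]$, and no cancellation occurs by the second observation. Hence
$j\subseteq Z(U)$ if $n_j<0$, and $j\cap Z(U)=\emptyset$ if $n_j>0$.
\end{proof}

Since $Z(\mu_{P_Y}^+(\La))=Y$, the first observation and Lemma \ref{is tilting} show that
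$\mu_{P_Y}^+(\La)$ is tilting exactly when $Y$ is $\iota$-stable. So the $\bmu_i^+$, and dually
the $\bmu_i^-$, are precisely the irreducible tilting mutations in the sense of
\cite[Definition 2.3]{AM}.

\begin{proof}[Proof of Theorem \ref{longest}]
Let $T=\La$ and $U:=\bmu_J^+(\La)$, a two-term tilting complex by Lemma \ref{is tilting}. Choose a
reduced expression $w_J=s_{i_1}\cdots s_{i_r}$, and for $0\leq k\leq r$ put
\[w_k:=s_{i_1}\cdots s_{i_k},\qquad T^{(k)}:=\bmu_{i_k}^+\circ\cdots\circ\bmu_{i_1}^+(\La).\]
We show that $T^{(r)}\cong U$, with a marking independent of the chosen expression.

Let $V:=\bigoplus_j\mathbb{Z}[\La_j]\subseteq K_0$, and regard $(\alpha_j)_{j\in I}$ as the basis
dual to $([\La_j])_{j\in I}$. By \eqref{class}, mutation at $i$ changes the basis $(\beta_j)$ dual
to the classes of the marked summands by $\beta_i\mapsto-\beta_i$ and
$\beta_j\mapsto\beta_j+c_{ij}\beta_i$ $(j\neq i)$. By induction on $k$,
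\begin{equation}\label{dual}
\big([T^{(k)}_j]\big)_{j\in I}\mbox{ is the basis of $V$ dual to }(w_k\alpha_j)_{j\in I}.
\end{equation}
The minimal approximation defining $U$ is preserved by $\nu$ up to isomorphism. Hence $U^0$ is a
sum of copies of the $\La_j$ with $j\notin J$, while $U^{-1}=\bigoplus_{j\in J}\La_j$. Thus
$[U]\in V$ and $\alpha_j([U])=-1$ for all $j\in J$. For $j\in J$, the root $w_k\alpha_j$ lies in
the span of $\{\alpha_{j'}\mid j'\in J\}$. Therefore (W1) and \eqref{dual} show that, for
$j\in J$,
\begin{equation}\label{sign}
\mbox{the coefficient of $[T^{(k)}_j]$ in $[U]$ is }
\begin{cases}\mbox{negative}&\mbox{if }\ell(w_ks_j)>\ell(w_k),\\
\mbox{positive}&\mbox{otherwise.}\end{cases}
\end{equation}

We have $T^{(0)}\geq U$. Suppose that $T^{(k)}\geq U$. Since $U\geq\La[1]\geq T^{(k)}[1]$,
Lemma \ref{descent}(d) applies to $(T^{(k)},U)$. If $k<r$, then $i_{k+1}$ is a descent by
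\eqref{sign}, that is, $T^{(k+1)}\geq U$. So we arrive at $T^{(r)}\geq U$. No $j\in J$ is a
descent of $(T^{(r)},U)$, again by \eqref{sign}. No $j\notin J$ is a descent either, because
$T^{(r)}_j=\La_j$ is a summand of $U$. Hence $T^{(r)}\cong U$ by Lemma \ref{descent}(b).

The classes of the indecomposable summands of $T^{(r)}$ form a basis of $K_0$, so a summand of $U$
is determined by its class. By \eqref{dual}, the marking of $T^{(r)}$ thus depends only on $w_J$.
For $J=\{i,j\}$, the two reduced expressions of $w_J$ now give the braid relation, which proves
(a). As $w_J$ is an involution, we have $a_{i_r}\cdots a_{i_1}=\delta_J$, and (b) follows. The
last assertion is the case $J=I$, since $\bmu_I^+(T)=T[1]$.
\end{proof}

\begin{example}
In type $\type{A}_3$, let $i$ be the middle vertex and $j$ the pair of end vertices, so that
$c_{ij}=1$ and $c_{ji}=2$. Along the two reduced expressions of $w_I$, the coefficients
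$(n_i,n_j)$ of $U=\La[1]$ change as follows:
\begin{gather*}
(-1,-1)\xrightarrow{\,i\,}(1,-2)\xrightarrow{\,j\,}(-3,2)\xrightarrow{\,i\,}(3,-1)\xrightarrow{\,j\,}(1,1),\\
(-1,-1)\xrightarrow{\,j\,}(-3,1)\xrightarrow{\,i\,}(3,-2)\xrightarrow{\,j\,}(-1,2)\xrightarrow{\,i\,}(1,1).
\end{gather*}
Each mutation is made at a negative entry, and both sequences end at $\La[1]$. This is the braid
relation of type $\type{B}_2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tilting complexes and divisibility of braids}\label{sec braid}

We now complete the classification.

\begin{theorem}\label{classification}
The map $B\to\tilt\La$, $a\mapsto\bmu_a(\La)$, is a bijection. For $a,b\in B$, we have
$\bmu_b(\La)\geq\bmu_a(\La)$ if and only if $a\in B^+b$.
\end{theorem}

Both injectivity and surjectivity come from the next proposition.

\begin{proposition}\label{divisibility}
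Let $T$ be a marked tilting complex and $a,b\in B^+$. Then $\bmu_b(T)\geq\bmu_a(T)$ if and only if
$a\in B^+b$.
\end{proposition}

\begin{proof}
The `if' part holds because left mutation decreases a complex. We prove the converse by induction
on $\ell(a)$, for all $T$ and $b$ at once. There is nothing to prove if $b=1$, so let $b=b'a_i$
with $b'\in B^+$. Then $T>\bmu_i^+(T)\geq\bmu_b(T)\geq\bmu_a(T)$. Hence $a\neq1$, and we can write
$a=a'a_j$ with $a'\in B^+$.

Put $J:=\{i,j\}$, allowing $i=j$, and write $\delta_J=ca_j$ with $c\in B^+$. Both $i$ and $j$ are
descents of $(T,\bmu_a(T))$. By Theorem \ref{longest}(b) and Lemma \ref{descent}(a),
\[\bmu_c(\bmu_j^+(T))\cong\bmu_J^+(T)\geq\bmu_a(T)=\bmu_{a'}(\bmu_j^+(T)).\]
The induction hypothesis gives $a'\in B^+c$, and so $a\in B^+\delta_J\subseteq B^+a_i$. Write
$a=a''a_i$ with $a''\in B^+$. Then $\bmu_{b'}(\bmu_i^+(T))\geq\bmu_{a''}(\bmu_i^+(T))$, and the
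induction hypothesis gives $a''\in B^+b'$. Therefore $a\in B^+b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The map is well defined by Theorem \ref{longest}(a). Given $a,b\in B$, use \eqref{denominator} to
choose $n$ with $a\delta^n,b\delta^n\in B^+$. Proposition \ref{divisibility}, applied to these two
elements and to $T=\bmu_{\delta^{-n}}(\La)$, gives the second assertion. If
$\bmu_a(\La)\cong\bmu_b(\La)$, then $ab^{-1}$ and its inverse both lie in $B^+$. So $ab^{-1}$ is
a positive braid of length $0$, and $a=b$.

For surjectivity, let $U\in\tilt\La$ and choose $n\geq0$ with $\La[-n]\geq U\geq\La[n]$. Put
$T:=\bmu_{\delta^{-n}}(\La)\cong\La[-n]$, and consider the elements $b\in B^+$ with
$\bmu_b(T)\geq U$. The identity is one of them. Each of them satisfies
$\bmu_b(T)\geq\La[n]\cong\bmu_{\delta^{2n}}(T)$, and hence $\ell(b)\leq\ell(\delta^{2n})$ by
Proposition \ref{divisibility}. Take such a $b$ of maximal length. Then $(\bmu_b(T),U)$ has no
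descent, so Lemma \ref{descent}(b) gives $U\cong\bmu_b(T)=\bmu_{b\delta^{-n}}(\La)$.
\end{proof}

The remaining parts of Theorem \ref{main} follow at once.

\begin{corollary}\label{consequences}
\begin{itemize}
\item[(a)] $\End(T)\cong\La$ for all $T\in\tilt\La$, and every algebra derived equivalent to $\La$
is Morita equivalent to $\La$.
\item[(b)] $\Kb(\proj\La)$ is tilting-discrete.
\item[(c)] The map $w\mapsto\bmu_{\underline{w}}(\La)$ is a bijection from $W$ to the set of
two-term complexes in $\tilt\La$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) By Theorem \ref{classification}, $T$ admits a marking, so it is the image of $\La$ under an
autoequivalence. The second statement follows from Theorem \ref{Rickard}.

(b) By Theorems \ref{classification} and \ref{longest}(b), the tilting complexes between $\La$ and
$\La[n]$ correspond to the $b\in B^+$ with $\delta^n\in B^+b$. These have length at most
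$\ell(\delta^n)$, so they are finite in number.

(c) Take $n=1$ in (b). A positive word for $\delta$ has $\ell(w_I)$ letters and maps to $w_I$, so
it is reduced. Hence $b\in B^+$ and $\delta\in B^+b$ imply $b=\underline{w}$ for a unique
$w\in W$. Conversely, $\delta=\underline{w_Iw^{-1}}\cdot\underline{w}$ for every $w\in W$ by (W2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
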